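\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\GF}{\omega_{\mathrm{GF}}}
\newcommand{\oE}{\omega_{\mathrm{E}}}
\newcommand{\BT}{\Omega_{\mathrm{BT}}}
\newcommand{\Eu}{\Omega_{\mathrm{E}}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\M}{\mathcal{M}_{\mathsf{g},\mathsf{b}}}
\newcommand{\br}{[\,\cdot\,,\cdot\,]}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

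\title{Complex deformations of the circle:\\ Short proofs of the cohomology and uniformization theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maibach and Peltola computed the second smooth cohomology of the complex deformations of the circle, both absolute and relative to diffeomorphisms and scalings. We give a direct proof. Differentiating a cocycle once produces a one-form on the deformations themselves, and integrating it puts the cocycle into a unique normal form. All the relative groups are read off from this form, with no central extensions, relative homotopy groups or long exact sequences.

We also reprove their Virasoro uniformization theorem. Two harmonic functions embed any small deformation of a bordered surface in the original capped surface, and this one embedding determines both the image and the kernel.
\end{abstract}

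\tableofcontents

\section{Introduction}

\emph{Which data determine a cocycle on the complex deformations of the circle?}

\noindent
No Lie group integrates the complex vector fields on the circle~\cite{Ner90,Lem97}. One substitute, going back to Neretin~\cite{Ner90}, is the set $\mathrm{Def}_\C(S^1)$ of analytic embeddings of $S^1$ that wind once around the origin, composed by analytic continuation when this is possible. Maibach and Peltola~\cite{MP26a} classified its smooth $2$-cocycles, and they use the classification in their work on the conformal anomaly~\cite{MP26b}. We obtain it from one observation: up to a coboundary, a cocycle is determined by its Lie algebra cocycle and one integral over the rotations.

\subsection*{Main results}
We prove both results that are listed as main in~\cite{MP26a}.
\begin{enumerate}
\item \emph{Cohomology.} Every real cocycle is \emph{uniquely} of the form
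\[
\Re(cB)+e\,\delta T+\delta f,\qquad c\in\C,\quad e\in\R,
\]
where $B$ represents the Bott--Thurston class, $\delta T$ is an Euler cocycle, and $f$ is a smooth function (Proposition~\ref{prop:normal}). Since even $f$ is unique, the relative groups follow by restriction. This gives Theorem~\ref{thm:cohomology}, which is~\cite[Theorem~3.7]{MP26a}.

\item \emph{Virasoro uniformization.} The tangent vectors of initial curves in the Segal moduli space are the boundary vector fields modulo the holomorphic vector fields on the surface. This is Theorem~\ref{thm:uniformization}, which is~\cite[Theorem~4.10]{MP26a}. Our proof shows more: for small times, every initial curve \emph{equals} a curve of boundary deformations.
\end{enumerate}
One generator needs a correction. The imaginary part of the Bott--Thurston cocycle, as written in~\cite{MP26a}, vanishes on diffeomorphisms only after an explicit coboundary is subtracted. Our $B$ includes this term. Appendix~\ref{app} verifies this and explains where we make the conventions of~\cite{MP26a} precise. We use no result of that paper.

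\subsection*{Earlier work on the cohomology}
The only previous proof that we know is the one in~\cite{MP26a}. Adapting Neeb's work~\cite{Nee04}, it splits a central extension of the universal cover and derives an exact sequence involving characters of relative fundamental groups. It then compares three braids of long exact sequences. It also differentiates the conformal radius along flows and solves three recursions for the real Lie algebra cocycles.

We keep two classical ideas that also appear there. One is to trivialize a cocycle by integrating a closed one-form, as is done for Lie groups~\cite{Nee02,Nee04}. The other is the textbook recursion for the Witt algebra~\cite{GF68,Sch08}, which we need only once. The remaining steps are replaced by the identity~\eqref{eq:key} and the uniqueness of the normal form. Both proofs need the topological facts of Lemma~\ref{lem:top}, which are not proved in~\cite{MP26a}.

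\subsection*{Earlier work on uniformization}
The algebro-geometric theorem is due to~\cite{Kon87,ACKP88,BS88}. For annuli with smooth parametrizations, see~\cite{Seg04,HT24}. The proof in~\cite{MP26a} uses sheaf cohomology, treats separating and non-separating loops in turn, and passes without argument from a zero tangent vector to a constant curve.

We use an embedding instead. That small deformations of a bordered surface embed in an ambient surface is a case of Hamilton's theorem~\cite{Ham77}; see also~\cite{For24}. We construct a particular embedding directly, from one holomorphic immersion~\cite{GN67}, in such a way that its boundary values are smooth invariants of the deformed surface. The quotient of differentials of harmonic extensions that does this is borrowed from Henkin and Michel's work on the inverse Dirichlet-to-Neumann problem~\cite{HM07}.

\section{Complex deformations and their topology}

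\subsection{Vector fields and charts}

Let $G=\mathrm{Def}_\C(S^1)$ be the set of real-analytic embeddings $S^1\to\C\setminus\{0\}$ with winding number $+1$. It contains the group $D$ of orientation-preserving analytic diffeomorphisms of $S^1$ and the group $S$ of scalings $z\mapsto az$, $a>0$.

Write $z=e^{ix}$. We identify a vector field $v(x)\partial_x$ with the $2\pi$-periodic analytic function $v$. Let $\fg$ be the space of complex-valued such functions, with its inductive limit topology. Let $\fd\subset\fg$ consist of the real-valued ones, and put
\[
[v,w]=vw'-v'w,\qquad \ell_n=ie^{inx},\qquad \fs=\R\ell_0 .
\]
Then $[\ell_n,\ell_m]=(n-m)\ell_{n+m}$. Since $[1,w]=w'$ and $[\cos,\sin]=1$, both $\fg$ and $\fd$ are \emph{perfect}, that is, spanned by brackets.

Each $\phi\in G$ has a lift $\hat\phi\in x+\fg$, unique modulo $2\pi$, with $\phi(e^{ix})=e^{i\hat\phi(x)}$. We write $\phi+v$ for the deformation with lift $\hat\phi+v$. These charts make $G,D,S$ manifolds modeled on $\fg,\fd,\fs$.

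A family of deformations is \emph{smooth} if, locally in the parameter, it extends to a fixed annulus around $S^1$, holomorphically in $z$ and jointly smoothly. A map is smooth if it is smooth along smooth families. In this setting, smooth linear functionals are continuous, and the chain rule, the calculus of differential forms and the Poincar\'e lemma hold~\cite[Sections~3, 8 and~33]{KM97}.

\subsection{Composition and decomposition}\label{sec:comp}

For $\psi\in G$, let $V_0$ and $V_\infty$ be the components of $\hat\C\setminus(S^1\cup\psi(S^1))$ containing $0$ and $\infty$. Let $U(\psi)$ be the complement of $V_0\cup V_\infty$. The pair $(\phi,\psi)$ is \emph{composable} if $\phi$ has a univalent, zero-free extension to a neighborhood of $U(\psi)$. We then write $\phi\psi=L_\phi(\psi)=\phi\circ\psi$.

The neighborhood can be taken to be an annulus. Indeed, each of $V_0,V_\infty$ is a component of the intersection of two simply connected domains omitting a common point, so it is simply connected. Remove from each the image of a large round disk under its Riemann map. What remains of $\hat\C$ is a compact annulus $A\subset\C\setminus\{0\}$ with analytic boundary, such that
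\begin{equation}\label{eq:annulus}
U(\psi)\subset\operatorname{int}A,\qquad\text{and $\phi$ is univalent and zero-free near $A$.}
\end{equation}
In particular $\phi\psi\in G$, and $\hat\phi\circ\hat\psi$ is a well-defined lift of it.

Every $\phi\in G$ factors as
\begin{equation}\label{eq:decomp}
\phi=F\circ\sigma,\qquad \sigma\in D,
\end{equation}
where $F$ is the Riemann map onto the inside of $\phi(S^1)$ with $F(0)=0$ and $F'(0)>0$. Both factors depend smoothly on $\phi$. Indeed, the normalized Riemann maps of a smooth family of smooth Jordan curves are jointly smooth on the closed disk (\cite[Theorem~28.1]{Bel16}; see also~\cite{BG14}). So $\sigma^{-1}=\phi^{-1}\circ F$ is jointly smooth on a fixed inner collar of $S^1$, and Schwarz reflection extends it to a fixed annulus.

\begin{lemma}\label{lem:top}
Let $K$ be $G$ or $D$.
\begin{enumerate}
\item For $\phi\in K$, the set $K_\phi=\{\psi\in K\mid(\phi,\psi)\text{ is composable}\}$ is a connected open neighborhood of $\id$, and $L_\phi$ is smooth on it. In particular, $K=K_\id$ is connected.
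\item Every loop in $K$ is homotopic to a loop of rotations.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We have $D_\phi=D$, which is connected because its lifts form a convex set. For $\psi\in G_\phi$, take $A$ as in~\eqref{eq:annulus}. Any $\chi\in G$ with image in $A$ has $U(\chi)\subset A$, so $\chi\in G_\phi$. This gives openness and smoothness.

Let $k$ map a round annulus $\{q\le|z|\le1\}$ conformally onto the region between the inner boundary of $A$ and $\psi(S^1)$, so that $\psi=k\circ\tau$ with $\tau\in D$. The curves $k(s\tau(z))$, $q\le s\le1$, join $\psi$ within $A$ to a parametrization of the inner boundary. The same applies to $\id$. The two parametrizations differ by an element of the connected group $D$, so $\psi$ is joined to $\id$ in $G_\phi$.

2. As $s$ goes from $1$ to $0$, the maps $s^{-1}F(s\sigma(z))$ deform $\phi$ to $F'(0)\sigma$. Move $F'(0)$ linearly to $1$, and move $\hat\sigma(x)$ linearly to $x+\hat\sigma(0)$. Each step is smooth in $\phi$ and preserves $D$.
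\end{proof}

\section{A normal form for cocycles}

\subsection{Group and algebra cochains}

Let $K$ be $G$, $D$ or $S$, with Lie algebra $\fk$. A $1$-cochain is a smooth function $f\colon K\to\R$. A $2$-cochain is a real function $\Omega$ of composable pairs that is smooth along every family for which $\phi$, $\psi$ and $\phi\psi$ are smooth. It is a \emph{cocycle} if
\begin{equation}\label{eq:cocycle}
\Omega(\phi\psi,\chi)-\Omega(\psi,\chi)=\Omega(\phi,\psi\chi)-\Omega(\phi,\psi)
\end{equation}
whenever the four pairs are composable. The coboundary of $f$ is
\[
\delta f(\phi,\psi)=f(\phi)+f(\psi)-f(\phi\psi).
\]
A cocycle on $\fk$ is a smooth alternating $\R$-bilinear form $\omega$ with $\sum_{\mathrm{cyc}}\omega([u,v],w)=0$. The coboundaries are the forms $\lambda\circ\br$, where $\lambda$ lies in the continuous real dual $\fk^*$. As in~\cite{MP26a}, cohomology \emph{relative} to a list of subgroups or subalgebras is computed from the cochains whose restriction to each of them is zero.

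\subsection{The Bott--Thurston and Euler cocycles}

On $\fg$ we have the complex-valued forms
\[
\GF(v,w)=\frac1{24\pi}\int_0^{2\pi}v'w''\,dx,\qquad
\rot(v)=\frac1{48\pi}\int_0^{2\pi}v\,dx,\qquad \oE=\rot\circ\br .
\]
On $(\ell_n,\ell_m)$, the cocycles $\GF$ and $\oE$ equal $\frac i{12}n^3\delta_{n+m,0}$ and $\frac i{12}n\,\delta_{n+m,0}$.

On $G$, the Bott--Thurston cocycle~\cite{Bot77} and its corrected version $B$ are defined by
\begin{gather*}
\BT(\phi,\psi)=\frac1{24\pi}\int_{S^1}\log(\phi\psi)'(z)\;d\log\psi'(z),\\
B=\BT-i\,\delta g,\qquad g(\phi)=\frac1{24\pi}\int_0^{2\pi}(1+|\hat\phi'|)\log|\hat\phi'|\,dx .
\end{gather*}
The logarithms exist because $G$ is connected, and their branches do not matter. Note that $\Re B=\Re\BT$ and $g|_S=0$.

For the Euler cocycle, lift~\eqref{eq:decomp} to $\hat\phi=\hat F\circ\hat\sigma$, choosing the lift $\hat F$ for which $\hat F-x$ has mean $-i\log F'(0)$. Put
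\[
r(\phi)=\log F'(0),\qquad T(\hat\phi)=\frac1{2\pi}\int_0^{2\pi}(\hat\sigma-x)\,dx,\qquad
\Eu=\tfrac1{12}(-\delta T+i\,\delta r).
\]
Here $\delta T(\phi,\psi)=T(\hat\phi)+T(\hat\psi)-T(\hat\phi\circ\hat\psi)$, which is independent of the lifts. Near $\id$, we regard $T$ as a function on $G$ by using the lift near $x$.

The routine checks that $B$ and $\Eu$ are cocycles and that $B$ is real on $D$ are in Appendix~\ref{app:cocycles}. Both cocycles visibly vanish on pairs of linear maps. We use no values of $r$ and $T$ other than
\begin{equation}\label{eq:rT}
r|_D=0,\qquad r(z\mapsto e^az)=a,\qquad T(x+a)=a\qquad(a\in\R).
\end{equation}

\subsection{Classification of the cocycles}

In this section, $c$ ranges over $\C$ when $K=G$ and over $\R$ when $K=D$.

\begin{lemma}\label{lem:alg}
Every real cocycle on $\fk=\fg$ or $\fd$ equals $\Re(c\,\GF)+\lambda\circ\br$ for a unique $c$ and a unique $\lambda\in\fk^*$.
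\end{lemma}

\begin{proof}
First let $\omega$ be a $\C$-bilinear cocycle on $\fg$. Define a continuous functional by $\Lambda(w')=\omega(1,w)$ and $\Lambda(1)=0$. After subtracting $\Lambda\circ\br$, we have $\omega(1,\cdot)=0$. The cocycle identity for $(1,\ell_n,\ell_m)$ then gives $\omega(\ell_n,\ell_m)=c_n\delta_{n+m,0}$. Subtract multiples of $\GF$ and $\oE$ to make $c_1=c_2=0$. The identity for $(\ell_n,\ell_1,\ell_{-n-1})$ reads
\[
(n-1)c_{n+1}=(n+2)c_n-(2n+1)c_1,
\]
so all $c_n$ vanish. Since Fourier series converge in $\fg$, the original cocycle has the form $c\,\GF+\Lambda'\circ\br$. Here $c$ is unique because $n^3$ is not linear in $n$, and $\Lambda'$ is unique by perfectness.

The case of $\fd$ follows by complexification. For a real cocycle $\omega$ on $\fg$, split $\fg\otimes_\R\C=\fg_+\oplus\fg_-$ into the eigenspaces of multiplication by $i$. These are commuting perfect ideals, so the cocycle identity gives $\omega(\fg_+,\fg_-)=\omega([\fg_+,\fg_+],\fg_-)=0$. This says that $\omega(iv,w)=\omega(v,iw)$. Hence $\omega$ is the real part of a unique $\C$-bilinear cocycle, namely $\omega(v,w)-i\omega(iv,w)$.
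\end{proof}

Let $X_v(\phi)=\hat\phi'v$ be the velocity of $\phi\circ(\id+tv)$ at $t=0$. As $\hat\phi'$ has no zeros, every tangent vector at $\phi$ is uniquely of this form, whether or not $\phi$ is invertible. The fields $X_v$ are invariant under each $L_\phi$ and satisfy $[X_v,X_w]=-X_{[v,w]}$.

To a cocycle $\Omega$ we attach a one-form $\alpha$ on $K$, its period, and a bilinear form:
\begin{gather*}
\alpha(X_v(\phi))=\partial_t|_0\,\Omega(\phi,\id+tv),\qquad
p_\Omega=\frac1{2\pi}\oint_{\text{rotations}}\alpha,\\
\omega_\Omega(v,w)=\partial_s\partial_t|_0\big(\Omega(\id+sv,\id+tw)-\Omega(\id+tw,\id+sv)\big).
\end{gather*}
The form $\alpha$ is smooth, because the members of a smooth family are locally univalent and zero-free on a common annulus.

\begin{lemma}\label{lem:int}
Let $\Omega$ be a cocycle on $K=G$ or $D$. Then $\omega_\Omega$ is a cocycle on $\fk$. If $\omega_\Omega=0$ and $p_\Omega=0$, then $\Omega$ is a coboundary.
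\end{lemma}

\begin{proof}
Setting two adjacent arguments in~\eqref{eq:cocycle} equal to $\id$ gives $\Omega(\id,\cdot)=\Omega(\cdot,\id)=\Omega(\id,\id)$. So $\alpha$ vanishes at $\id$, and the formula $d\alpha(X,Y)=X\alpha(Y)-Y\alpha(X)-\alpha([X,Y])$ shows that $d\alpha=\omega_\Omega$ at $\id$.

By Lemma~\ref{lem:top}(1), we may put $\chi=\id+tv$ in~\eqref{eq:cocycle} for small $t$. Differentiating at $t=0$ gives
\begin{equation}\label{eq:key}
L_\phi^*\alpha-\alpha=d\big(\Omega(\phi,\cdot)\big)\qquad\text{on }K_\phi .
\end{equation}
Hence $L_\phi^*d\alpha=d\alpha$. Evaluating at $\id$, we find that $d\alpha(X_v,X_w)=\omega_\Omega(v,w)$ at every $\phi$. The equation $dd\alpha(X_u,X_v,X_w)=0$ is now the cocycle identity for $\omega_\Omega$.

Suppose that $\omega_\Omega=0$ and $p_\Omega=0$. Then $\alpha$ is closed, and all its periods vanish by Lemma~\ref{lem:top}(2). Write $\alpha=-df$ with $f(\id)=\Omega(\id,\id)$. By~\eqref{eq:key}, the function $(\Omega-\delta f)(\phi,\cdot)$ has zero differential on the connected set $K_\phi$. It vanishes at $\id$, so $\Omega=\delta f$.
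\end{proof}

For a coboundary $\delta f$, the definitions give
\begin{equation}\label{eq:cob}
\alpha(X_v)=df_\id(v)-df(X_v),\qquad \omega_{\delta f}=df_\id\circ\br,\qquad p_{\delta f}=df_\id(1).
\end{equation}
For our two generators, we have
\begin{equation}\label{eq:gen}
\omega_B=2(\GF-\oE),\qquad \omega_{\delta T}=dT_\id\circ\br,\qquad p_B=p_{\delta T}=0 .
\end{equation}
For the first formula, use $dg_\id=0$ and the expansion $\log\psi'(z)=t(w'+iw)+O(t^2)$ for $\psi=\id+tw$. They give $\omega_B(v,w)=\frac1{12\pi}\int(v'+iv)(w''+iw')\,dx$, and we integrate by parts. The second formula is~\eqref{eq:cob} applied near $\id$. The third holds because both cocycles vanish on pairs of rotations.

\begin{proposition}\label{prop:normal}
Every real cocycle on $K=G$ or $D$ equals
\begin{equation}\label{eq:normal}
\Omega=\Re(cB)+e\,\delta T+\delta f
\end{equation}
for a unique $c$, a unique $e\in\R$, and a unique smooth function $f\colon K\to\R$.
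\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:alg} and~\ref{lem:int} and by~\eqref{eq:gen}, we have $\omega_\Omega=\Re(c\,\omega_B)+\lambda\circ\br$ for unique $c$ and $\lambda$. So the two sides of~\eqref{eq:normal} have the same $\omega$ and $p$ exactly when $c$ is this number and
\[
e\,dT_\id+df_\id=\lambda,\qquad df_\id(1)=p_\Omega .
\]
As $dT_\id(1)=1$, the only solution is $e=\lambda(1)-p_\Omega$ and $df_\id=\mu:=\lambda-e\,dT_\id$.

The smooth function $f_0(\phi)=\mu(\sin(\hat\phi-x))$ has differential $\mu$ at $\id$. By Lemma~\ref{lem:int}, $\Omega-\Re(cB)-e\,\delta T-\delta f_0$ is a coboundary, which proves existence.

We have seen that $c$, $e$ and $df_\id$ are determined by $\Omega$. Hence so is $\delta f$. The first formula in~\eqref{eq:cob} then determines $df$, and $f(\id)=\delta f(\id,\id)$.
\end{proof}

\begin{theorem}\label{thm:cohomology}
The second cohomology groups with real coefficients have the following bases. In the last column, each group is replaced by its Lie algebra.
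\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l|l}
K&\text{relative to}&\text{group level}&\text{algebra level}\\\hline
G&&\Re B,\ \Im B,\ \Re\Eu&\Re\GF,\ \Im\GF\\
D&&\Re B,\ \Re\Eu&\Re\GF\\
G&D&\Im B&\Im\GF\\
G&S&\Re B,\ \Im B,\ \Re\Eu,\ \Im\Eu&\Re\GF,\ \Im\GF,\ \Im\oE\\
G&D,\,S&\Im B,\ \Im\Eu&\Im\GF,\ \Im\oE
\end{array}
\]
The groups $H^1(D)$, $H^1(\fd)$, $H^2(S)$ and $H^2(\fs)$ vanish, while $H^1(S)=\R r$ and $H^1(\fs)=\R\Im\rot$.
\end{theorem}

\begin{proof}
The first two rows are Proposition~\ref{prop:normal} and Lemma~\ref{lem:alg}. For the others, restrict~\eqref{eq:normal} to the subgroups.
\begin{itemize}
\item Since $B$ is real on $D$, uniqueness on $D$ shows that $\Omega|_D=0$ if and only if $\Re c=e=0$ and $f|_D=0$.
\item Since $B$ and $\delta T$ vanish on $S$, we have $\Omega|_S=0$ if and only if $f|_S$ is a homomorphism. By~\eqref{eq:rT}, this means that $f=kr+f_1$ with $f_1|_S=0$, for a unique $k\in\R$. Then $\delta f=12k\Im\Eu+\delta f_1$, and $f_1|_D=f|_D$.
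\end{itemize}
In each row, a relative cocycle is therefore uniquely the sum of a combination of the listed cocycles and the coboundary of a relative $1$-cochain. The same two steps prove the last column, with Lemma~\ref{lem:alg}, $\lambda$ and $\Im\rot$ in place of Proposition~\ref{prop:normal}, $f$ and $r$.

Finally, $H^1(D)=0$ by the uniqueness of $f$, and $H^1(\fd)=0$ by perfectness. Every one-form on $S\cong\R$ is exact, so the proof of Lemma~\ref{lem:int} gives $H^2(S)=0$. The three remaining claims are immediate in dimension one.
\end{proof}

These are all sixteen entries of~\cite[Figures~3.2 and~3.3]{MP26a}. The arrows there are induced by inclusion and restriction, together with the connecting maps, which send $r$ to $12\Im\Eu$ and $\Im\rot$ to $\Im\oE$ (up to the sign convention for the Lie algebra differential).

\section{Tangent vectors to the Segal moduli space}

\subsection{Initial curves}\label{sec:initial}

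Let $\mathsf b\ge1$. The space $\M$ consists of the isomorphism classes of compact connected Riemann surfaces $\Sigma$ of genus $\mathsf g$ with negatively oriented analytic boundary parametrizations $\zeta_1,\dots,\zeta_{\mathsf b}$. Let $\hat\Sigma$ be $\Sigma$ with a disk sewn to each boundary component. For $\eta\in G^{\mathsf b}$ near the identity, $\Sigma*\eta$ is the part of $\hat\Sigma$ bounded and parametrized by the curves $\zeta_j\circ\eta_j$. Larger deformations act in the same way when $\zeta_j$ continues univalently to $U(\eta_j)$.

An \emph{initial curve} $\Sigma_t$ is obtained as follows. Cut $\Sigma$ along finitely many disjoint simple analytic loops $\vartheta_k$. Deform the original boundary components, and the negatively oriented edge of each cut, by smooth curves in $G$. Then sew each pair of edges together again by their parametrizations.

Near any given time, which we call $0$, we may assume that $\Sigma_0=\Sigma$ and that each deformation $\gamma_t$ has $\gamma_0=\id$. To arrange this, absorb $\gamma_0$ into the parametrization and replace $\gamma_t$ by $\gamma_0^{-1}\circ\gamma_t$, which needs only the inverse of $\gamma_0$ near $\gamma_0(S^1)$.

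A function $f$ on $\M$ is \emph{smooth} if it is smooth along all initial curves. The \emph{tangent vector} of $\Sigma_t$ is the functional $f\mapsto\partial_t|_0f(\Sigma_t)$, and $T^{\mathcal C_0}_{[\Sigma]}\M$ is the set of these functionals. For $v\in\fg^{\mathsf b}$, let $\rho(v)$ be the tangent vector of $\Sigma*(\id+tv)$. By the chain rule for the smooth functions $\eta\mapsto f(\Sigma*\eta)$, the map $\rho$ is $\R$-linear, and any curve $\Sigma*\eta_t$ with $\eta_0=\id$ has tangent vector $\rho(\dot\eta_0)$.

For small $t$, we can regard $\Sigma_t$ as a complex structure on $\Sigma$. In the coordinate of each edge that is deformed by some $\gamma_t$, set
\[
\Psi_t(z)=z+\beta(|z|)\,(\gamma_t(z)-z),
\]
where $\beta$ is a cutoff function with small support that equals $1$ near $1$. Elsewhere, let $\Psi_t$ be the identity. Then $\Psi_t\colon\Sigma\to\Sigma_t$ is a diffeomorphism respecting the parametrizations, and it is holomorphic near the seams and the boundary. So the pulled-back complex structure $J_t$ is smooth in $t$ and equals $J_0$ near $\partial\Sigma$. We extend it by $J_0$ over the caps.

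\subsection{Harmonic functions and Virasoro uniformization}

We use two classical facts.
\begin{itemize}
\item Every open Riemann surface carries a holomorphic function without critical points~\cite{GN67}. Fix such a function $h$ on $\hat\Sigma$ minus the centers of the caps.
\item On a compact connected bordered surface with a smooth family of complex structures, the harmonic extensions of a smooth boundary function are jointly smooth up to the boundary. Indeed, by Schauder theory~\cite[Chapter~6]{GT01}, the Dirichlet Laplacians form a smooth family of isomorphisms between H\"older spaces of every order, and inversion is smooth.
\end{itemize}

\begin{proposition}\label{prop:embed}
For an initial curve through $\Sigma$ and small $t$, there is a smooth family of embeddings $\Phi_t$ of a neighborhood of $\Sigma$ into $\hat\Sigma$, holomorphic from $J_t$ to $J_0$, with $\Phi_0=\id$. It can be chosen so that $\dot\Phi_0=0$ on $\partial\Sigma$ if the tangent vector of the curve is zero.
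\end{proposition}

\begin{proof}
For any $[\Sigma',\xi_1,\dots,\xi_{\mathsf b}]\in\M$ and $m=1,2$, let $u_m$ be the harmonic function on $\Sigma'$ with
\[
u_m\circ\xi_j=\Re(h^m/m)\circ\zeta_j,\qquad 1\le j\le\mathsf b .
\]
Its $(1,0)$-differential $\partial u_m$ is holomorphic. Write $\xi_j^*\partial u_m=N_{m,j}(z)\,dz$ on $S^1$. Each number $N_{m,j}(z)$ depends only on the class of $\Sigma'$. By Section~\ref{sec:initial} and the second fact above, it is smooth along every initial curve, so it is a smooth function on $\M$.

Now take $\Sigma'=(\Sigma,J_t)$, with harmonic functions $u_{m,t}$. The difference $u_{m,t}-\Re(h^m/m)$ is harmonic in a fixed collar and vanishes on $\partial\Sigma$. By reflection, $u_{m,t}$ extends harmonically to a fixed neighborhood of $\Sigma$, smoothly in $t$.

At $t=0$ we have $\partial u_1=\frac12dh$, which has no zeros, and $\partial u_2=\frac12h\,dh$. So for small $t$,
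\[
h_t=\frac{\partial u_{2,t}}{\partial u_{1,t}}
\]
is a $J_t$-holomorphic function near $\Sigma$, and $h_0=h$. Since $h$ is a local biholomorphism, the implicit function theorem gives a unique smooth family $\Phi_t$ with
\[
h\circ\Phi_t=h_t,\qquad\Phi_0=\id .
\]
These maps are holomorphic. They are embeddings for small $t$, being $C^1$-close to the identity on a compact neighborhood of $\Sigma$. On the boundary, $h\circ\Phi_t\circ\zeta_j=N_{2,j}/N_{1,j}$. If the tangent vector is zero, the right side has zero derivative at $t=0$, so $\dot\Phi_0=0$ there.
\end{proof}

Let $\Vect(\Sigma)$ be the space of vector fields holomorphic on a neighborhood of $\Sigma$ in $\hat\Sigma$, and write $\zeta^*u=(\zeta_j^*u)_j$.

\begin{theorem}\label{thm:uniformization}
For $\mathsf b\ge1$ and $[\Sigma]\in\M$, the following sequence is exact:
\[
0\longrightarrow\Vect(\Sigma)\xrightarrow{\ \zeta^*\ }\fg^{\mathsf b}\xrightarrow{\ \rho\ }T^{\mathcal C_0}_{[\Sigma]}\M\longrightarrow0 .
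\]
\end{theorem}

\begin{proof}
For any initial curve, $\Phi_t$ identifies $\Sigma_t$ with $\Sigma*\eta_t$, where $\eta_{j,t}=\zeta_j^{-1}\circ\Phi_t\circ\zeta_j$. So $\rho$ is surjective.

The map $\zeta^*$ is injective by the identity theorem. The flow of $u\in\Vect(\Sigma)$ identifies $\Sigma$ with $\Sigma*\eta_t$, where $\eta_t$ is the flow of $\zeta^*u$. So $\rho(\zeta^*u)=0$.

Conversely, let $\rho(v)=0$ and take $\Sigma_t=\Sigma*(\id+tv)\subset\hat\Sigma$. The maps $\Psi_t\circ\Phi_t^{-1}$ are holomorphic near $\Sigma$, so their velocity $u=\dot\Psi_0-\dot\Phi_0$ lies in $\Vect(\Sigma)$. Since $\dot\Phi_0=0$ on $\partial\Sigma$, we get $\zeta^*u=\zeta^*\dot\Psi_0=v$.
\end{proof}

\appendix
\section{Smooth structures and cocycle identities}\label{app}

This appendix concerns the objects in the statements of the theorems.

\subsection{Conventions}

Our smooth families are the smooth maps into the inductive limit of spaces of holomorphic functions, which define the Fr\"olicher structure in~\cite{MP26a}. To see this, restrict such a map to a compact ball of parameters. It is bounded on a fixed annulus~\cite[Theorem~8.4]{KM97}, so its Laurent coefficients satisfy $\|c_n\|_{C^0}\le Ce^{-\varepsilon|n|}$. They also satisfy $\|c_n\|_{C^{2k}}\le C_k$. Interpolation gives $\|c_n\|_{C^k}\le C_k'e^{-\varepsilon|n|/2}$ for every $k$. The converse is clear.

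We make three conventions explicit.
\begin{enumerate}
\item Deformations have nonvanishing derivative. This is implicit in~\cite{MP26a}, where $G$ is open and $\log\phi'$ is used.

\item In a smooth family of composable pairs, the product is required to be smooth too. This only enlarges the class of cocycles to be classified, and it is needed for $\delta f$ to be a cochain. It is asserted to be automatic in~\cite[Proposition~2.5]{MP26a}, but it is not. Take
\[
\psi(z)=2z,\qquad\phi_t(z)=z+\sum_{n\ge2}\beta_n(t)\,\frac{(z/2)^n}{n},
\]
where the $\beta_n\ge0$ are rescaled copies of one bump function of height $1$, supported in $(\frac1{n+1},\frac1n)$. The family $\phi_t$ is smooth, and each pair is composable because $\Re\phi_t'\ge\frac12$ on $|z|\le2$. Yet $(\phi_t\psi)'(1)=2+\sum_n\beta_n(t)$ is discontinuous at $t=0$.

\item The deformations in an initial curve act on the cut surface. Thus we understand the disjointness of the loops in~\cite{MP26a} to persist along the curve.
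\end{enumerate}

\subsection{The generators}\label{app:cocycles}

\emph{The Euler cocycle.} For a composable pair and $n\in\Z$, Cauchy's theorem on the annulus~\eqref{eq:annulus} gives
\begin{equation}\label{eq:moments}
\int_0^{2\pi}(\hat\phi\circ\hat\psi-\hat\psi)\,e^{in\hat\psi}\,d\hat\psi=\int_0^{2\pi}(\hat\phi-x)\,e^{inx}\,dx .
\end{equation}
The case $n=0$ singles out $\hat\phi\circ\hat\psi$ among the lifts of $\phi\psi$. So this lift, and hence $\delta T$, varies smoothly in smooth families.

For a triple as in~\eqref{eq:cocycle}, let $y=\hat\psi\circ\hat\chi$. Let $\theta$ be either $(\hat\phi\circ\hat\psi)\circ\hat\chi$ or $\hat\phi\circ y$. In both cases, $\int(\theta-y)e^{iny}\,dy$ equals the right side of~\eqref{eq:moments}, in the first case after moving the contour across $U(\chi)$. The difference of the two choices is thus a function on the curve $\psi\chi(S^1)$ whose integrals against all $z^n\,dz$ vanish. Its Cauchy integral vanishes near $0$ and $\infty$, hence on both sides of the curve, so the difference is zero by the jump formula. Composition of lifts is therefore associative, and $\delta T$ and all $\delta f$ satisfy~\eqref{eq:cocycle}.

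\medskip\noindent
\emph{The Bott--Thurston cocycle.} Use the skew pairing $\langle a,b\rangle=\int_{S^1}a\,db$, and put $a=\log(\phi\psi\chi)'$, $b=\log(\psi\chi)'$ and $c=\log\chi'$. Moving the contour to $\chi(S^1)$ gives $24\pi\,\BT(\phi,\psi)=\langle a-c,b-c\rangle$. So~\eqref{eq:cocycle} becomes the identity
\[
\langle a,c\rangle-\langle b,c\rangle=\langle a,b\rangle-\langle a-c,b-c\rangle .
\]
Finally, let $\phi,\psi\in D$, and put $P=(\hat\phi\circ\hat\psi)'$ and $Q=\hat\psi'$. Since $\log\psi'(z)=\log Q+i(\hat\psi-x)$, and likewise for $\phi\psi$, integration by parts gives
\[
24\pi\Im\BT(\phi,\psi)=\int_0^{2\pi}\big((Q-1)\log P-(P-1)\log Q\big)\,dx .
\]
Substituting $\hat\psi(x)$ for $x$ gives $24\pi\,g(\phi)=\int(P+Q)\log(P/Q)\,dx$. The displayed integral therefore equals $24\pi\,\delta g(\phi,\psi)$, and $B$ is real on $D$. The correction cannot be dropped, because $g|_D\neq0$ and $H^1(D)=0$.

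\end{document}
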